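\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}

\begin{document}

\title{A direct proof of the path formula for Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Hamiltonian GKM manifold. Guillemin and Zara
expressed the equivariant Thom classes of $M$ as sums of rational
functions indexed by ascending paths in its graph. We prove their
formula by checking it directly. The sum satisfies the edge conditions
term by term, and it has no poles because a least common denominator
would contradict a degree count. Neither symplectic reduction, local
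indices nor interpolation is needed. The argument works for abstract
graphs, where it also reproves that Thom classes exist once they exist
on the two-dimensional slices. The formula for products follows from a
telescoping sum.
\end{abstract}

\maketitle

\section{Thom classes and ascending paths}\label{sec:1}

Let $M$ be a compact symplectic manifold with a Hamiltonian action of a
torus $G$ of dimension at least two. Assume that $M$ is a \emph{GKM
manifold}: the set $M^G$ is finite, and no two isotropy weights at a
fixed point are proportional. The orbits of dimension at most one then
fill out finitely many invariant two-spheres, which are the edges of a
graph $\Gamma$ with vertex set $V_\Gamma=M^G$. An oriented edge $e$ has
an initial vertex $i(e)$, a terminal vertex $t(e)$, a reverse $\bar e$,
a sphere $X_e$, and a weight $\alpha_e\in\fg^*$, namely that of
$T_{i(e)}X_e$. By \cite{GKM}, restriction to $M^G$ identifies
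$H_G(M,\RR)$ with the ring $H(\Gamma,\alpha)$ of maps
$h:V_\Gamma\to\SS(\fg^*)$ such that
\begin{equation}\label{eq:edge}
 h(i(e))\equiv h(t(e)) \mod \alpha_e \qquad\text{for every edge } e .
\end{equation}
We call such maps \emph{classes} and grade them by polynomial degree.

Fix a circle $S^1\subset G$ with $M^{S^1}=M^G$, and let $\xi$ be its
generator. Call $e$ \emph{ascending} if $\alpha_e(\xi)>0$ and
\emph{descending} otherwise. The moment map $\phi$ of the circle is a
Morse function, and we choose its sign so that it increases along
ascending edges. The \emph{index} $\sigma_p$ of a vertex $p$ is the
number of descending edges leaving $p$. Let $\nu_p^+$ be the product of
their weights, and $\nu_p^-$ the product of the other weights at $p$.
For a $G$-invariant metric, $\nu_p^+$ and $\nu_p^-$ are the Euler
classes of the normal spaces at $p$ to the unstable and stable manifolds
$W_p^+$ and $W_p^-$. Let $F_p$ be the set of endpoints of ascending
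paths from $p$, including $p$ itself. Following \cite[\S2]{GZ1}, a
\emph{Thom class at} $p$ is a homogeneous class of degree $\sigma_p$
which equals $\nu_p^+$ at $p$ and vanishes off $F_p$.

The main theorem of Guillemin and Zara \cite{GZ1} is a formula for
such a class. Put $\hat\alpha_e=\alpha_e/\alpha_e(\xi)$, and let
$\rho_e$ be the algebra endomorphism of $\SS(\fg^*)$ given on linear
forms by $\rho_e(\alpha)=\alpha-\alpha(\xi)\hat\alpha_e$. For an
ascending edge $e$ set
\begin{equation}\label{eq:iota}
 \iota_e=-\,\frac{\rho_e\bigl(\nu^+_{i(e)}\bigr)}
                 {\rho_e\bigl(\nu^+_{t(e)}/\hat\alpha_e\bigr)} .
\end{equation}
This is the quantity $\Theta_{pq}/\alpha_e(\xi)$ of
\cite[(4.6), (4.7)]{GZ1}. In Section~\ref{sec:4} we verify that it is
the local intersection number of $W^+_{i(e)}$ and $W^-_{t(e)}$ in a
reduced space. For an ascending path $\gamma=e_1\cdots e_m$ ending at
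$q$, write $\hat\alpha_k=\hat\alpha_{e_k}$ and set
\begin{equation}\label{eq:E}
 E(\gamma)=(-1)^m\,\nu_q^+\,\frac{\iota_{e_1}}{\hat\alpha_m}
 \prod_{k=2}^m\frac{\iota_{e_k}}{\hat\alpha_{k-1}-\hat\alpha_k} .
\end{equation}
For the path of length zero at $q$, set $E(\gamma)=\nu_q^+$. Finally,
let $\deg_\xi f$ be the degree of a polynomial $f$ along a general line
parallel to $\xi$, with $\deg_\xi0=-\infty$.

\begin{thm}\label{th:main}
For every vertex $p$, the sum
\begin{equation}\label{eq:main}
 \tau_p^+(q)=\sum_\gamma E(\gamma)
\end{equation}
over the ascending paths from $p$ to $q$ defines a Thom class at $p$.
These classes are a basis of $H_G(M,\RR)$ over $\SS(\fg^*)$. Moreover:
\begin{enumerate}
\item $\tau_p^+$ is the only class $h$ with $h(p)=\nu_p^+$ and
$\deg_\xi h(q)<\sigma_q$ for all $q\ne p$.
\item If the index strictly increases along ascending edges, then
$\tau_p^+$ is the only Thom class at $p$.
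\item If the unstable manifolds form a Whitney stratification, then
$\tau_p^+$ is the class dual to the closure of $W_p^+$.
\end{enumerate}
\end{thm}

Define $E(\gamma)$ for descending paths, and with it the classes
$\tau_p^-$, by replacing $\xi$ with $-\xi$. Let
$\delta_t=(\nu_t^+\nu_t^-)^{-1}$.

\begin{thm}\label{th:product}
The coefficients in $\tau_p^+\tau_q^+=\sum_r c_{pq}^r\tau_r^+$ are
\begin{equation}\label{eq:product}
 c_{pq}^r=\sum\delta_t\,E(\gamma_1)E(\gamma_2)E(\gamma_3).
\end{equation}
Here $t$ runs over the vertices, $\gamma_1$ and $\gamma_2$ over the
ascending paths to $t$ from $p$ and from $q$, and $\gamma_3$ over the
descending paths to $t$ from $r$.
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem~\ref{th:main} is \cite[Theorem~1.7]{GZ1}, with the
meaning of $\tau_p^+$ spelled out. Without the index hypothesis Thom
classes need not be unique, and the assertion, as in \cite[\S3]{GZ1},
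is that \eqref{eq:main} gives one of them. Part (1) says which one; see
also Section~\ref{ssec:blowup}. We prove the theorem for abstract
graphs as well (Theorem~\ref{th:graph}), and without the genericity
condition \cite[(2.8)]{GZ1} on $\xi$.
\item Theorem~\ref{th:product} is \cite[Theorem~1.8]{GZ1} without its
index hypothesis.
\end{enumerate}

The proof in \cite{GZ1} carries a class upward through a sequence of
reduced hypergraphs. It depends on the cohomology of these hypergraphs
and on the surjectivity and wall-crossing theorems of \cite{GZ2}, and
it computes each crossing by inverting a Vandermonde matrix. The
shortest other route that we know is that of Guillemin and Kogan
\cite{GK}, who work in $K$-theory and point out the analogue in
cohomology. They start from the classes provided by Morse theory,
define a local index by symplectic cutting, and correct the classes
inductively until the unwanted local indices vanish. They then identify
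the local index, by orbifold localization, with the polynomial part in
a Lagrange interpolation formula, and iterate the resulting recursion.
Part (1) above is the algebraic form of their normalization. Iterated
interpolation in cohomology is pursued further by Zara \cite{Za}.
Goldin and Tolman \cite{GT} prove a different path formula, with fewer
terms, under the index hypothesis.

These proofs of \eqref{eq:main} construct a class and then compute its
values. We start from the values, so that nothing has to be
constructed, corrected or interpolated. Two things need checking. The
first is \eqref{eq:edge}, which holds one path at a time. The second is
that the sum is a polynomial, and this is settled by reducing modulo
one linear factor of its denominator. The latter device is the familiar
one from Gauss's lemma. Passing to subgraphs by examining one linear
form at a time, as we do for slices, is in the spirit of Chang and
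Skjelbred \cite{CS}. What we offer as new is the proof, not the
formulas.

Section~\ref{sec:2} contains the definitions for graphs and two
divisibility lemmas. Theorem~\ref{th:main} is proved in
Section~\ref{sec:3}. Section~\ref{sec:4} interprets $\iota_e$ and
proves Theorem~\ref{th:product}, and Section~\ref{sec:5} gives two
examples.

\section{Classes on graphs}\label{sec:2}

In this section and the next, $\Gamma$ is any finite graph with weights
$\alpha_e\in\fg^*$ such that $\alpha_{\bar e}=-\alpha_e$ and the
weights of the edges leaving any one vertex are pairwise linearly
independent. We fix $\xi\in\fg$ on which no weight vanishes, and a
total order on the vertices in which $i(e)<t(e)$ for every ascending
edge. The graphs with Morse functions in \cite[\S2]{GZ1} are of this
kind. Classes, Thom classes, $\iota_e$ and $E(\gamma)$ are defined as
before. We abbreviate $\nu_p^+$ to $\nu_p$ and $\SS(\fg^*)$ to $S$, and
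write $\fg_\xi^*$ for the annihilator of $\xi$.

\begin{dfn}
A \emph{triangular family} consists of classes $a_p$, one for each
vertex, with $a_p(p)=\nu_p$ and $a_p(q)=0$ for $q<p$.
\end{dfn}

For a plane $\fh^*\subset\fg^*$, the \emph{slice} $\Gamma_{\fh^*}$ is
the graph with the same vertices as $\Gamma$ and with those edges whose
weights lie in $\fh^*$. We will assume one of the following:
\begin{enumerate}
\item[(a)] $\Gamma$ has a triangular family;
\item[(b)] every slice of $\Gamma$ has a triangular family.
\end{enumerate}
A family of Thom classes is triangular. So these conditions cover both
forms of the standing hypothesis of \cite{GZ1}, which is that Thom
classes exist on $\Gamma$, or on its slices. For manifolds only (a) is
needed.

\begin{lem}\label{lem:basis}
If a class $h$ vanishes at all vertices below $q$, then $\nu_q$ divides
$h(q)$. Consequently a triangular family is a basis of
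$H(\Gamma,\alpha)$ over $S$.
\end{lem}

\begin{proof}
By \eqref{eq:edge} each factor of $\nu_q$ divides $h(q)$, and these
factors are pairwise coprime. Hence any class can be reduced to zero,
one vertex at a time, by subtracting multiples of the $a_q$. The $a_q$
are independent because the matrix of their values is triangular with
nonzero diagonal.
\end{proof}

The hypothesis is used only to show that this divisibility persists
modulo a linear form.

\begin{lem}\label{lem:mod}
Assume {\rm(a)} or {\rm(b)}, and let $0\ne\ell\in\fg_\xi^*$. If a class
$h$ vanishes modulo $\ell$ at all vertices below $q$, then $\nu_q$
divides $h(q)$ in the polynomial ring $S/\ell S$.
\end{lem}

\begin{proof}
No weight is a multiple of $\ell$, since $\ell(\xi)=0$. In case (a)
write $h=\sum c_ra_r$, so that
$$h(s)=c_s\nu_s+\sum_{r<s}c_ra_r(s).$$
Modulo $\ell$ this gives, successively, $c_s\equiv0$ for all $s<q$, and
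then $h(q)\equiv c_q\nu_q$.

In case (b), group the factors $\alpha_e$ of $\nu_q$ by the plane
$\RR\ell+\RR\alpha_e$. Since $h$ is also a class on each slice, case
(a) shows that the product of each group divides $h(q)$ in $S/\ell S$.
Weights in different groups are not proportional modulo $\ell$, so
these products are pairwise coprime there. Thus their product $\nu_q$
divides $h(q)$.
\end{proof}

For a manifold, (a) is the basic fact of equivariant Morse theory
\cite{Ki}, and is also the starting point of \cite{GK} and \cite{GT}.
We recall the standard argument.

\begin{prop}\label{prop:morse}
Let $\Gamma$ be the graph of $M$, ordered so that $\phi$ is
nondecreasing. Then {\rm(a)} holds, and restriction to $M^G$ is an
isomorphism $H_G(M,\RR)\to H(\Gamma,\alpha)$.
\end{prop}

\begin{proof}
Let $M'\subset M''$ be regular sublevel sets of $\phi$ separated by one
critical level. Then $H_G(M'',M')$ is free over $S$ on the Thom classes
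of the negative discs at the critical points $p$ of that level. The
generator at $p$ restricts to $\nu_p$ at $p$, and to zero at the other
fixed points of $M''$. By induction all the groups are concentrated in
even cohomological degree, so the long exact sequences of these pairs
break into short ones. The generators therefore extend to a basis
$\{a_p\}$ of $H_G(M,\RR)$. Their restrictions satisfy \eqref{eq:edge},
because the subtorus with Lie algebra $\ker\alpha_e$ acts trivially on
the connected space $X_e$. They form a triangular family, and hence a
basis of $H(\Gamma,\alpha)$.
\end{proof}

\section{The path formula}\label{sec:3}

\begin{thm}\label{th:graph}
Assume {\rm(a)} or {\rm(b)}, and fix a vertex $p$. The map
$P(q)=\sum_\gamma E(\gamma)$, summed over the ascending paths from $p$
to $q$, is a Thom class at $p$. It is the only class satisfying
\begin{equation}\label{eq:deg}
 P(p)=\nu_p,\qquad \deg_\xi P(q)<\sigma_q\quad\text{for } q\ne p .
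\end{equation}
\end{thm}

\begin{proof}
Let $R=\SS(\fg_\xi^*)$, let $K$ be its field of fractions, and choose
$x\in\fg^*$ with $x(\xi)=1$. Then $S=R[x]$ and $\deg_\xi$ is the degree
in $x$. We have $\hat\alpha_e=x-\beta_e$ with $\beta_e\in\fg_\xi^*$,
and $\rho_e$ is the substitution $x=\beta_e$. It applies to every
element of $K(x)$ without a pole at $\beta_e$.

For a path of length $m\geq1$ ending at $q$, formula \eqref{eq:E} reads
\begin{equation}\label{eq:w}
 E(\gamma)=w(\gamma)\,\frac{\nu_q}{\hat\alpha_m},\qquad
 w(\gamma)=\frac{(-1)^m\,\iota_{e_1}\cdots\iota_{e_m}}
 {\prod_{k=2}^m(\hat\alpha_{k-1}-\hat\alpha_k)} .
\end{equation}
Here $\nu_q/\hat\alpha_m$ is a polynomial of degree $\sigma_q-1$. The
coefficient $w(\gamma)$ lies in $K$, and its denominator is a product
of elements of $\fg_\xi^*$, which are nonzero by pairwise independence.
So $P$ takes values in $K[x]$ and satisfies \eqref{eq:deg}. It vanishes
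off $F_p$. It is homogeneous of degree $\sigma_p$, since $\iota_e$ has
degree $\sigma_{i(e)}-\sigma_{t(e)}+1$.

\smallskip
\noindent{\bf 1) The edge conditions.}
Let $e$ be an ascending edge from $r$ to $q$. If a path from $p$ to $q$
does not end with $e$, its term retains the factor $\alpha_{\bar e}$ of
$\nu_q$ and is killed by $\rho_e$. The other paths are the $\gamma e$,
with $\gamma$ an ascending path from $p$ to $r$. Since
$\rho_e(\hat\alpha_m)=\hat\alpha_m-\hat\alpha_e$, formula \eqref{eq:w}
gives
$$E(\gamma e)=-\iota_e\,\frac{\nu_q}{\hat\alpha_e}\;
  \rho_e\Bigl(\frac{E(\gamma)}{\nu_r}\Bigr),$$
and this also holds when $\gamma$ has length zero. Applying $\rho_e$
and using \eqref{eq:iota}, we get $\rho_eE(\gamma e)=\rho_eE(\gamma)$.
Therefore
\begin{equation}\label{eq:match}
 \rho_eP(q)=\rho_eP(r).
\end{equation}

\smallskip
\noindent{\bf 2) The absence of poles.}
Let $D$ be a product of nonzero elements of $\fg_\xi^*$, with as few
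factors as possible, such that $h=DP$ takes values in $S$. By
\eqref{eq:match}, $h$ is a class. Suppose that $D$ has a factor $\ell$.
By minimality there is a lowest vertex $q$ at which $h(q)$ is nonzero
modulo $\ell$, and $q\neq p$ because $h(p)=D\nu_p$. By
Lemma~\ref{lem:mod}, $\nu_q$ divides $h(q)$ in $(R/\ell R)[x]$. But in
this ring $\nu_q$ has degree $\sigma_q$, its leading coefficient being
a nonzero real number, while $h(q)$ is nonzero of smaller degree by
\eqref{eq:deg}. This is impossible. So $D=1$, and $P$ is a Thom class.

\smallskip
\noindent{\bf 3) Uniqueness.}
The difference $g$ of two classes satisfying \eqref{eq:deg} has
$\deg_\xi g(q)<\sigma_q$ for all $q$. If $g\neq0$, this contradicts
Lemma~\ref{lem:basis} at the lowest vertex of its support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:morse}, Theorem~\ref{th:graph} and
Lemma~\ref{lem:basis} give everything except (2) and (3). By (1), a
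class of degree $\sigma_p$ with value $\nu_p$ at $p$ equals $\tau_p^+$
as soon as the other vertices of its support have index greater than
$\sigma_p$. In (2) this applies to every Thom class at $p$. In (3) it
applies to the dual class: a fixed point $q\ne p$ in the closure of
$W_p^+$ lies on a stratum of smaller dimension, so $\sigma_q>\sigma_p$.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Step 1 uses neither (a) nor (b). So if all the path sums are
polynomials, they form a triangular family. Condition (a) is thus
necessary as well as sufficient.
\item In case (b) we did not assume that $\Gamma$ has Thom classes; the
proof produces them. This is the hard implication in the main theorem
of \cite{GZ2}, quoted as Theorem~2.7 in \cite{GZ1}. We used no
connection on $\Gamma$, so the argument also applies to the more
general one-skeleta for which McDaniel \cite{Mc} proved that theorem.
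\end{enumerate}

\section{Intersection numbers and products}\label{sec:4}

We now add the remaining axiom for a $G$-action on a graph
\cite[(1.9)]{GZ1}: for each edge $e$, the lists of weights at $i(e)$
and at $t(e)$ agree modulo $\alpha_e$, up to order. This holds for the
graph of $M$. For an ascending edge $e$ from $r$ to $q$ it gives
$$\pi_e:=\rho_e\bigl(\nu_r^+\nu_r^-/\alpha_e\bigr)
        =\rho_e\bigl(\nu_q^+\nu_q^-/\alpha_{\bar e}\bigr).$$
Since $\alpha_{\bar e}=-\alpha_e(\xi)\hat\alpha_e$, definition
\eqref{eq:iota} takes the symmetric form
\begin{equation}\label{eq:sym}
 \iota_e=\frac{\rho_e(\nu_r^+)\,\rho_e(\nu_q^-)}{\alpha_e(\xi)\,\pi_e}.
\end{equation}

On $M$ this has the meaning given to it in \cite{GZ1}. Let $c$ be a
regular value between $\phi(r)$ and $\phi(q)$. The sphere $X_e$ reduces
to a fixed point $v$ of $G/S^1$ in the orbifold
$M_c=\phi^{-1}(c)/S^1$. The \emph{local intersection number} of
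$(W_r^+)_c$ and $(W_q^-)_c$ at $v$ is the term that $v$ contributes to
the localization formula. It is the product of the two normal Euler
classes at $v$, divided by the Euler class of $T_vM_c$ and by the order
of the stabilizer in $S^1$ of a point over $v$.

\begin{prop}
This local intersection number is $\iota_e$.
\end{prop}

\begin{proof}
The stabilizer has order $\alpha_e(\xi)$. The subtorus $G_e$ with Lie
algebra $\ker\alpha_e$ is a finite cover of $G/S^1$. Under the
resulting identification of Lie algebras, restriction of weights to
$G_e$ is $\rho_e$. The sphere $X_e$ is a component of $M^{G_e}$, so it
is preserved by the gradient flow, with $X_e-\{q\}\subset W_r^+$ and
$X_e-\{r\}\subset W_q^-$. The $G_e$-weights of an equivariant bundle
are constant along connected subsets of $X_e$. Hence the two normal
Euler classes can be read off at $r$ and $q$, and are
$\rho_e(\nu_r^+)$ and $\rho_e(\nu_q^-)$. Likewise $T_vM_c$ is a fibre
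of the normal bundle of $X_e$, with Euler class $\pi_e$. Now compare
with \eqref{eq:sym}.
\end{proof}

We turn to products. Replacing $(e,\xi)$ by $(\bar e,-\xi)$ leaves
\eqref{eq:sym} unchanged and reverses the sign of $\hat\alpha_e$. So if
$\gamma$ is an ascending path of positive length from $p$ to $r$, its
reverse $\bar\gamma$ has $w(\bar\gamma)=w(\gamma)$, and
\begin{equation}\label{eq:reverse}
 \frac{E(\gamma)}{\nu_r^+}=\frac{w(\gamma)}{\hat\alpha_m},\qquad
 \frac{E(\bar\gamma)}{\nu_p^-}=-\frac{w(\gamma)}{\hat\alpha_1}.
\end{equation}
(The corresponding display in \cite[\S4]{GZ1} has $(-1)^m$ in place of
this minus sign; nothing there depends on it.)

\begin{lem}\label{lem:dual}
The sum $\sum_t\delta_t\,\tau_p^+(t)\,\tau_r^-(t)$ is $1$ if $p=r$ and
$0$ otherwise.
\end{lem}

\begin{proof}
Expand both factors as path sums. The terms correspond to the ascending
paths $\gamma$ from $p$ to $r$, cut at a vertex $t$ into pieces
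$\gamma'$ and $\gamma''$. If $p=r$ there is one term, equal to $1$.
Otherwise fix $\gamma=e_1\cdots e_m$, and put $z_k=1/\hat\alpha_k$ for
$1\le k\le m$ and $z_0=z_{m+1}=0$. Cutting after $j$ edges contributes
$w(\gamma)(z_j-z_{j+1})$. For $j=0$ and $j=m$ this is
\eqref{eq:reverse}. For the other $j$ it follows from
\eqref{eq:reverse} and the identity
$w(\gamma')w(\gamma'')=(\hat\alpha_j-\hat\alpha_{j+1})w(\gamma)$. The
sum over $j$ telescopes to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
Evaluate $\tau_p^+\tau_q^+=\sum_sc_{pq}^s\tau_s^+$ at $t$, multiply by
$\delta_t\tau_r^-(t)$, and sum over $t$. By Lemma~\ref{lem:dual},
$$c_{pq}^r=\sum_t\delta_t\,\tau_p^+(t)\,\tau_q^+(t)\,\tau_r^-(t),$$
which expands to \eqref{eq:product}.
\end{proof}

The same proof applies to any graph satisfying (a) or (b) and the axiom
of this section.

\section{Examples}\label{sec:5}

In both examples $u,v$ is a basis of $\fg^*$, and $u(\xi)=v(\xi)=1$.

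\subsection{The square and its double cover}
The graph of $\CC P^1\times\CC P^1$ is a cycle with successive weights
$u,v,-u,-v$, and every $\iota_e$ equals $1$. The two ascending paths
from the minimum to the maximum contribute
$$\frac{u}{u-v}+\frac{v}{v-u}=1 .$$
Now take the cycle of length eight on which this sequence of weights is
repeated twice. It has two local minima and two local maxima, and each
minimum is joined to each maximum by just one ascending path. The
identities \eqref{eq:match} still hold, but the pole along $u=v$
survives. Thus the cancellation of poles does not follow from the local
axioms alone.

\subsection{The blow-up of the projective plane}\label{ssec:blowup}
The graph of $\CC P^2$ blown up at a fixed point has ascending edges
$p_1p_2$, $p_2p_3$, $p_3p_4$ and $p_1p_4$, with weights $u$, $u+v$, $v$
and $u+v$. The indices are $0,1,1,2$, so the index hypothesis fails. We
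find $\iota_{p_2p_3}=(v-u)/4$ and $\iota_{p_3p_4}=1$. Listing values at
$p_1,\dots,p_4$,
$$\tau_{p_2}^+=\Bigl(0,\,-u,\,\frac{v-u}2,\,-\frac{u+v}2\Bigr),\qquad
  \tau_{p_3}^+=(0,\,0,\,-u-v,\,-u-v).$$
The closure of $W_{p_2}^+$ is the exceptional sphere. Its dual class is
$$(0,-u,v,0)=\tau_{p_2}^+-\tfrac12\,\tau_{p_3}^+ ,$$
which is a second Thom class at $p_2$. So the hypotheses in parts (2)
and (3) of Theorem~\ref{th:main} cannot be omitted.

\end{document}
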